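\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{hyperref}
\usepackage[hmargin=2cm,bmargin=2cm,tmargin=2cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\ind}{ind}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}

\title[Positive states in the limit of large mass]{Classification of positive states on quantum graphs \\ in the limit of large mass}
\author{Claude}
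\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find all positive stationary states of bounded Morse index for the focusing nonlinear Schr\"odinger equation on a quantum graph when the frequency, or in the subcritical case the mass, is large. The edge lengths are rationally independent and the graph obeys a parity condition, which holds for every compact tree and for every bounded or unbounded graph with vertices of odd degree. The states correspond one-to-one to finite sets of peaks, decorated with signs, whose distance function satisfies explicit balance rules. Every state is nondegenerate, and its Morse index is given by a counting formula. In particular, the edge-localized states are the only positive states that can be stable. Examples show that neither assumption on the graph can be dropped.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the standing waves of the focusing nonlinear Schr\"odinger (NLS) equation
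\begin{equation}
iU_t+\Delta U+\tfrac p2|U|^{p-2}U=0,\qquad p>2,
\end{equation}
on a quantum graph $\Gamma$. The graph is connected and has finitely many edges. Of these, $E\ge1$ are bounded, with lengths $\ell_e$, and the others are half-lines. The Laplacian carries Neumann--Kirchhoff conditions, and its domain and form domain are denoted by $H^2_\Gamma$ and $H^1_\Gamma$; see \cite{BK}. Vertices of degree two are erased, and $\cV$ is the set of the remaining vertices.

A \emph{positive state} is a positive solution $\Phi\in H^2_\Gamma$ of
\begin{equation}\label{eq:stat}
-\Delta\Phi-\tfrac p2\Phi^{p-1}=\Lambda\Phi .
\end{equation}
Such solutions exist only if $\Lambda=-\mu^2<0$, as one sees by integrating over $\Gamma$ or by looking at a half-line. They are critical points of $\mathcal E-\Lambda\mathcal Q$, where
\[
\mathcal Q(U)=\int_\Gamma|U|^2dx,\qquad \mathcal E(U)=\int_\Gamma\big(|U'|^2-|U|^p\big)dx
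\]
are the mass and the energy. The \emph{Morse index} $n(\Phi)\ge1$ is the number of negative eigenvalues of
\[
L_+=-\Delta+\mu^2-\tfrac12p(p-1)\Phi^{p-2},
\]
and $\Phi$ is \emph{nondegenerate} if $L_+$ has trivial kernel.

For $p=4$ and large $\mu$, Berkolaiko, Marzuola and Pelinovsky \cite{BMP} constructed a state with a single peak on any prescribed bounded edge. States with several peaks, and with peaks at vertices, were found later. Our aim is the complete list: where the peaks can sit, how many states share the same peaks, and what their Morse indices are. We make two assumptions throughout.
\begin{itemize}
\item[(H1)] Every loop and every half-line is attached to a vertex of odd degree, and every cycle other than a loop passes through at least two vertices of odd degree.
\item[(H2)] The lengths $\ell_e$ are linearly independent over $\mathbb Q$.
\end{itemize}
Condition (H1) holds for all compact trees and for all graphs whose vertices have odd degree, in particular for all trivalent networks.

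The list is written in the following language. A bounded edge has two \emph{ends} and a half-line has one. A \emph{tip} is a vertex of degree one, and a \emph{pendant} is an edge with a tip. Let $P\subset\Gamma$ be a finite non-empty set, the set of peaks, and let
\[
f=\dist(\cdot,P).
\]
A \emph{trough} is a local maximum point of $f$ in the interior of an edge; the state will have a local minimum there. For an end $i$ at a vertex $v\notin P$, we put $\sigma_i=+1$ if $f$ decreases as one leaves $v$ through $i$, and $\sigma_i=-1$ otherwise.

Select some vertices of even degree, called \emph{joints}, and glue together two of the ends at each of them. By (H1), this assembles the bounded edges into paths, called \emph{strands}, and no strand returns to a vertex unless it is a single loop. If there are no joints, each bounded edge is a strand. The \emph{level} $\lambda_e$ of a bounded edge is the maximum of $f$ over its strand, and half-lines have level $\infty$.

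Suppose that different strands have different levels. At each vertex, the ends of lowest level are called \emph{leading} and the others \emph{secondary}. A vertex $v$ that is not a joint then has a single leading edge $e(v)$. The number of its leading ends is $m_v=2$ if $e(v)$ is a loop, and $m_v=1$ otherwise.

\begin{definition}\label{def:balanced}
A \emph{configuration} $\cC$ consists of a set $P$, a choice of joints and glued ends for which different strands have different levels, a sign $\eps_e=\pm1$ for each bounded edge, and a sign $\sigma_i=\pm1$ for each secondary end at a vertex of $P$. Let $s_v$ be the sum of $\sigma_i$ over the secondary ends at $v$. The configuration is \emph{balanced} if the following hold.
\begin{itemize}
\item[(B1)] If $e$ contains a trough, then $e$ is bounded, $\eps_e=-1$, and $f=\lambda_e$ at every trough of $e$.
\item[(B2)] At a joint $v$, the glued ends $i,i'$, belonging to edges $e,e'$, are the leading ones. Moreover $0<f(v)<\lambda_e$, the signs $\sigma$ of all ends at $v$ add up to zero, and $\sigma_i\eps_e+\sigma_{i'}\eps_{e'}=0$.
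\item[(B3)] At any other vertex $v$ we have $\eps_{e(v)}=\sign(s_v^2-m_v^2)$, unless $v$ is a tip belonging to $P$. If $v\notin P$, then in addition $f(v)=\lambda_{e(v)}$ and $s_v<m_v$.
\end{itemize}
\end{definition}

Let $k_e$ be the number of troughs on $e$. Let $\kappa_e$ be $2k_e$ plus the number of ends of $e$ that are leading at a vertex which is neither a joint nor a point of $P$. The \emph{weight} of a strand $S$ is $w_S=\sum_{e\in S}\eps_e\kappa_e$.

Now let $v$ be a vertex that is not a joint. If $v\in P$, put $t_v=s_v$ and let $j_v$ be the number of secondary ends at $v$ with $\sigma_i=+1$. If $v\notin P$, put $t_v=-s_v$ and $j_v=0$. Define
\begin{equation}\label{eq:iota}
\iota_v=j_v+\begin{cases}0,&t_v>m_v,\\ 1,&0\le t_v<m_v,\\ 2,&-m_v<t_v<0,\\ m_v+1,&t_v<-m_v,\end{cases}
\end{equation}
and put $\iota_v=0$ at the joints. The \emph{index} of a balanced configuration is
\begin{equation}\label{eq:index}
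\ind\cC=|P\setminus\cV|+\sum_ek_e+\sum_{v}\iota_v-\#\{S:\ w_S<0\}.
\end{equation}

\begin{theorem}\label{thm:main}
Let $p>2$ and let $\Gamma$ satisfy {\rm(H1)} and {\rm(H2)}.
\begin{enumerate}
\item For every balanced configuration $\cC$ and all large $\mu$ there is a positive state $\Phi_{\cC,\mu}$, of class $C^1$ in $\mu$, such that
\begin{equation}\label{eq:profile}
C^{-1}\le \mu^{-\frac2{p-2}}\,e^{\mu\dist(x,P)}\,\Phi_{\cC,\mu}(x)\le C,\qquad x\in\Gamma,
\end{equation}
with $C$ independent of $\mu$.
\item This state is nondegenerate and $n(\Phi_{\cC,\mu})=\ind\cC$.
\item For every $N$ there are finitely many balanced configurations with $\ind\cC\le N$. For all $\mu>\mu_N$, the map $\cC\mapsto\Phi_{\cC,\mu}$ is a bijection from these configurations onto the set of all positive states with $\Lambda=-\mu^2$ and $n(\Phi)\le N$.
\end{enumerate}
\end{theorem}

The levels and the signs $\eps_e$ have a direct meaning. After scaling, the first integral of \eqref{eq:stat} on $e$ has sign $\eps_e$ and size $e^{-2\mu\lambda_e}$. For $p=4$, the wave on $e$ is dnoidal if $\eps_e=-1$ and cnoidal if $\eps_e=+1$. The signs $\sigma_i$ at a vertex of $P$ are those of the outgoing derivatives, and they distinguish between states with the same set of peaks.

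In the subcritical range the list can be parameterized by the mass.

\begin{corollary}\label{cor:mass}
Let $2<p<6$ and $N\ge1$. For all sufficiently large $q$, the positive states with $\mathcal Q(\Phi)=q$ and $n(\Phi)\le N$ are in one-to-one correspondence with the balanced configurations of index at most $N$.
\end{corollary}

The case $N=1$ settles the stability of all positive states, whatever their index.

\begin{corollary}\label{cor:stable}
Suppose that $\Gamma$ is not an interval. For large $\mu$ there are exactly $E$ positive states of Morse index one, one for each bounded edge. The peak is at the tip if the edge is a pendant and at the midpoint otherwise. These states are orbitally stable if $p<6$. Every other positive state is spectrally unstable.
\end{corollary}

\begin{remark}
The assumptions cannot be dropped (Section~\ref{sec:sharp}). Without (H1), states of bounded index may form continua. Without (H2), a state peaked at a vertex of degree $d\ge3$ may have Morse index one. We do not classify the states in these resonant cases.
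\end{remark}

Let us compare these results with earlier work. One state per bounded edge was obtained variationally in \cite{AST} and by matching in \cite{BMP}. Least action states and states peaked at tips were studied in \cite{DGMP,KS}. Kairzhan and Pelinovsky \cite{KP} constructed states with one pulse on each of several edges and computed the Morse index for a class of states on pendants and loops. They left open the index and the nondegeneracy in the presence of internal edges \cite[Remark~7]{KP}; under (H1) and (H2), Theorem~\ref{thm:main} gives both. Chen, Dovetta, Pistoia and Serra \cite{CDPS} proved that states peaked at vertices of odd degree exist. Proposition~\ref{prop:one} gives the exact number and the indices of the states with one such peak, and treats even degrees as well.

In the converse direction, Carrillo, De Coster, Galant, Jeanjean and Troestler \cite{CDGJT} showed, for a more general equation, that solutions of bounded Morse index decay exponentially away from finitely many points. Their analysis does not locate these points or count the solutions. To our knowledge, complete lists have been available only for special graphs, such as the $\mathcal T$-graph \cite{ACT}. See also \cite{DM} on compact stars, \cite{NPS} on the tadpole, and the survey \cite{KNP}.

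The reduction to matching conditions at the vertices follows \cite{BMP,GW,KP}. The appearance of a distance function in the logarithmic limit is familiar from spike-layer problems \cite{NW}, and the passage from a piecewise linear object to a true solution is in the spirit of \cite{Viro}. Completeness comes from a dimension count over $\mathbb Q$, which rules out all coincidences between the exponential scales except those along a strand. The separation of these scales then makes the Morse index computable.

Section~\ref{sec:local} collects the local analysis on an edge and at a vertex. The states are constructed in Section~\ref{sec:construct} and their indices are computed in Section~\ref{sec:morse}. In Section~\ref{sec:search} we show that the list is complete and deduce the corollaries. Section~\ref{sec:examples} contains examples. Appendix~\ref{app:times} proves the estimates on passage times, and Appendix~\ref{app:forms} recalls two facts on quadratic forms.

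\section{Graphs taken apart: orbits and vertex data}\label{sec:local}

The substitution $\Phi(x)=\mu^{2/(p-2)}\Psi(\mu x)$ turns \eqref{eq:stat} into
\begin{equation}\label{eq:scaled}
\Psi''=-\tfrac12W'(\Psi),\qquad W(y)=y^p-y^2,
\end{equation}
on the graph $\Gamma_\mu$ with edge lengths $\mu\ell_e$. We refer to the coordinate on $\Gamma_\mu$ as time.

\subsection{Passage times}
The quantity $h=(\Psi')^2+W(\Psi)$ is constant on each edge and vanishes on half-lines. In the half-plane $\{(y,z):y>0\}$ of values of $(\Psi,\Psi')$, the level $h_*=\min W<0$ is an equilibrium. Each level $h\in(h_*,0)$ is a closed orbit, of period $T(h)$. The level $h=0$ is the soliton. Each level $h>0$ is an arc with one maximum, which leaves the half-plane in finite time. As $h\to0$, the maximum of $\Psi$ on the orbit tends to $1$. For $h<0$ the minimum is $|h|^{1/2}(1+o(1))$.

For small $y$ we use the coordinates
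\begin{equation}
u=\sqrt{-W(y)},\qquad A=\tfrac12(u+z),\qquad B=\tfrac12(u-z).
\end{equation}
Then $du/dy=1+O(y^{p-2})$, and along an orbit
\begin{equation}\label{eq:AB}
h=-4AB,\qquad A'=\frac{du}{dy}\,A,\qquad B'=-\frac{du}{dy}\,B .
\end{equation}
The following lemma is proved in Appendix~\ref{app:times}.

\begin{lemma}\label{lem:times}
Fix $K\ge1$. There are $C,\beta>0$ such that the following hold for small $|h|$.
\begin{enumerate}
\item[(a)] If $\Psi>0$ is monotone on $[t_1,t_2]$ and $K\Psi^2\ge|h|$ there, then $t_2-t_1$ differs from $|\log\Psi(t_2)-\log\Psi(t_1)|$ by at most $C$.
\item[(b)] If $y$ is small, $|z|\le Ku$ and $A>0$, the time from $(y,z)$ to the next maximum is
\[
\tau=-\log A+R(A,h),\qquad |R|\le C,\quad |A\partial_AR|+|h\partial_hR|\le Cu^\beta .
\]
\item[(c)] If $h<0$, then $T(h)=-\log|h|+R_0(h)$ with $|R_0|\le C$ and $|hR_0'|\le C|h|^{\beta/2}$.
\item[(d)] Near $(1,0)$, the signed time $\tau(y,z)$ to the nearest maximum is smooth and $\tau(y,0)=0$.
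\end{enumerate}
\end{lemma}

\subsection{Matching at a vertex}
Write $y_v=\Psi(v)$ and $g_v=-W(y_v)$. For an end $i$ at $v$, let $z_i$ be the outgoing derivative and $h_i$ the first integral on the corresponding edge. Then
\begin{equation}\label{eq:vertex}
z_i^2=g_v+h_i,\qquad \sum_{i\text{ at }v}z_i=0 .
\end{equation}
Put $H_v=\max_i|h_i|$. When $y_v$ is small, we write $u_v=g_v^{1/2}$ and denote by $A_i,B_i$ the coordinates of $(y_v,z_i)$.

\begin{lemma}\label{lem:vertex}
Consider a sequence of positive solutions on $\Gamma_\mu$ with $\mu\to\infty$ and $h_e\to0$ for all $e$. Suppose that the signs $\hat\sigma_i$ of $z_i$ are constant along the sequence, zero being counted as positive.
\begin{enumerate}
\item[(a)] If $y_v\to0$, then $-(1+o(1))u_v\le z_i\le Cu_v$ for all ends at $v$, and $H_v\le Cu_v^2$.
\item[(b)] If $g_v\ne0$ and $H_v=o(g_v)$, then $\sum\hat\sigma_i=0$, so that $v$ has even degree, and $\sum\hat\sigma_ih_i=o(1)H_v$.
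\item[(c)] Let $v$ have degree at least three. Suppose that an edge $e$ with $m$ ends at $v$ has $h_e\neq0$ of constant sign $\eps$, and that $h_i=o(h_e)$ for the other ends at $v$. Let $s$ be the sum of $\hat\sigma_i$ over those other ends. Then
\[
\eps=\sign(s^2-m^2),\qquad \frac{g_v}{|h_e|}\to\frac{m^2}{|s^2-m^2|},
\]
and the ends of $e$ at $v$ eventually carry equal derivatives. If $y_v\to0$, then $s<m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $A_i\ge0$, then $z_i\ge-u_v$. If $A_i<0$, then by \eqref{eq:AB} the solution reaches zero within time $\log(B_i/|A_i|)$. The edges are long, so $|A_i|=o(B_i)$. This gives the lower bound on $z_i$, and the other bounds follow from \eqref{eq:vertex}.

(b) Here $g_v>0$ and $|z_i|=g_v^{1/2}(1+o(1))$, whence $\sum\hat\sigma_i=0$. Consequently
\begin{equation}\label{eq:K}
\sum_iz_i=\sum_i\frac{\hat\sigma_ih_i}{g_v^{1/2}+(g_v+h_i)^{1/2}},
\end{equation}
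and the left-hand side vanishes.

(c) If $g_v/|h_e|$ were unbounded, (b) would apply to a subsequence. Then $e$ would not be a loop, by (H1), and we would get $h_e=o(h_e)$. So let $\xi$ be a limit point of $g_v/|h_e|$. Since $g_v\ge-h_i$ for the other ends, $\xi\ge0$.

Suppose that $e$ is a loop whose two derivatives are opposite. Then the orbit on $e$ is closed, so $\eps=-1$ and $\xi\ge1$. Now \eqref{eq:vertex} forces $s=0$, although $s$ is odd by (H1). Hence the ends of $e$ carry equal derivatives, and \eqref{eq:vertex} gives $m^2(\xi+\eps)=s^2\xi$. This implies $\xi>0$, $s^2\ne m^2$ and the stated formulas. If $y_v\to0$, the derivative on $e$ is $(-s/m+o(1))u_v$, so $s\le m$ by (a).
\end{proof}

\begin{remark}\label{rem:lower}
In the setting of Lemma~\ref{lem:vertex} we have $\Psi^2\ge c|h_e|$ on $e$. This is clear if $h_e\le0$. If $h_e>0$, the minimum over $e$ is attained at a vertex, and (a) applies. Thus Lemma~\ref{lem:times}(a) holds on every interval of monotonicity.
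\end{remark}

\subsection{The linear system of a configuration}
Let $\cC$ be balanced and let $J$ be the number of joints. On each edge $f$ has slope $\pm1$ and vanishes at its interior minima. Adding up the lengths of its linear pieces, we get
\begin{equation}\label{eq:lengths}
\ell_e=2k_e\lambda_e+\sum_{i}\sigma_if(v_i),
\end{equation}
where $i$ runs over the ends of $e$ whose vertex $v_i$ is not in $P$.

Let $X=(\eta_e,\rho_v)\in\bbR^{E+J}$ have one coordinate for each bounded edge and one for each joint. For a vertex $v\notin P$ that is not a joint, $\rho_v$ will stand for $\eta_{e(v)}$. Define a square matrix $\mathbf A$ by
\begin{equation}
(\mathbf AX)_e=2k_e\eta_e+\sum_i\sigma_i\rho_{v_i},\qquad (\mathbf AX)_v=\eta_e-\eta_{e'},
\end{equation}
where the sum is as in \eqref{eq:lengths}, and in the second formula $e,e'$ are the edges glued at the joint $v$. The vector $X^0=(\lambda_e,f(v))$ satisfies $\mathbf AX^0=(\ell,0)$.

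\begin{lemma}\label{lem:matrix}
The matrix $\mathbf A$ is invertible, and $w_S\ne0$ for every strand $S$.
\end{lemma}

\begin{proof}
There are $E-J$ strands. Eliminating the equations at the joints leaves an integer $E\times E$ matrix, which maps the levels of the strands and the values of $f$ at the joints to $\ell$. If it were singular, it would have a rational left null vector, contrary to (H2).

Order the strands by level, and group each joint with its strand. The matrix becomes block triangular. Multiply the diagonal block of $S$ on the left by $(\eps_e)_{e\in S}$. By (B2) we get zero in the columns of the joints, and we get $w_S$ in the remaining column. Hence $w_S\neq0$.
\end{proof}

\section{Constructing the stationary states}\label{sec:construct}

We say that a sequence of positive solutions on $\Gamma_\mu$, with $\mu\to\infty$, \emph{converges to} $\cC$ if
\begin{equation}\label{eq:conv}
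-\frac1\mu\log\Psi(\mu x)\to f(x)\ \text{ locally uniformly},\qquad -\frac1{2\mu}\log|h_e|\to\lambda_e,
\end{equation}
and if eventually $\sign h_e=\eps_e$ on the bounded edges and $\sign z_i=\sigma_i$ on the secondary ends at the vertices of $P$. The levels determine the strands, so a sequence converges to at most one configuration.

\begin{theorem}\label{thm:construct}
Let $\cC$ be balanced. For large $\mu$ there is a $C^1$ branch of positive solutions $\Psi_{\cC,\mu}$ which converges to $\cC$ and satisfies \eqref{eq:profile}, together with
\begin{equation}\label{eq:h}
\log|h_e|=-2\mu\lambda_e+O(1),\qquad \frac{dh_e}{d\mu}=O(|h_e|).
\end{equation}
Every sequence that converges to $\cC$ eventually lies on this branch.
\end{theorem}

\begin{proof}
Let $X$ range over the cube $\|X-\mu X^0\|_\infty\le\delta\mu$. Put $h_e=\eps_ee^{-2\eta_e}$ on the bounded edges and $h=0$ on the half-lines. Call a function of $X$ \emph{tame} if it is bounded and its gradient is $O(e^{-c\mu})$ on the cube, for some $c>0$. Call it \emph{negligible} if the function itself is also $O(e^{-c\mu})$. Choose $\delta>0$ so small that the following are negligible: all $h_e$, all ratios of a secondary $h_i$ to a leading one at the same vertex, and, at each joint $v$, the functions $e^{-\rho_v}$ and $h_ie^{2\rho_v}$.

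\emph{Step 1: vertex data.} At a joint, put $g_v=e^{-2\rho_v}$ and $z_i=\sigma_i(g_v+h_i)^{1/2}$. By (B2), the sum $K_v=\sum z_i$ is given by \eqref{eq:K}, and its two leading terms have opposite signs. Taking logarithms, we see that $K_v=0$ is equivalent to
\begin{equation}\label{eq:joint}
(\mathbf AX)_v+R_v(X)=0
\end{equation}
with a negligible $R_v$.

At a tip, put $g_v=-h_{e(v)}$ and $z_i=0$.

At any other vertex, write $e=e(v)$, $m=m_v$, $s=s_v$ and $g_v=|h_e|\xi$. Put $z_i=\sigma_i(g_v+h_i)^{1/2}$ on the secondary ends, and give each leading end $-1/m$ times the sum of these values. Then \eqref{eq:vertex} reduces to
\begin{equation}\label{eq:xi}
\xi+\eps_e=\frac1{m^2}\Big(\sum_{i\text{ secondary}}\sigma_i\big(\xi+h_i/|h_e|\big)^{1/2}\Big)^2 .
\end{equation}
When the ratios $h_i/|h_e|$ vanish, (B3) shows that \eqref{eq:xi} has the simple root $\xi_0=m^2/|s^2-m^2|$. By the implicit function theorem it has a unique root near $\xi_0$, and $\xi-\xi_0$ is negligible. On the leading ends,
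\begin{equation}\label{eq:zlead}
z_i=g_v^{1/2}\big(-s/m+\text{negligible}\big).
\end{equation}

In all cases let $y_v$ be the solution of $-W(y)=g_v$ that is close to $1$ if $v\in P$, and close to $0$ otherwise.

Consider an end $i$ of a bounded edge $e$ at a vertex $v\notin P$. We have $\log u_v=-\rho_v+\text{tame}$. If $\sigma_i=+1$, then $A_i/u_v$ is a positive constant plus a negligible term. For an end as in \eqref{eq:zlead}, this is where $s<m$ is used. If $\sigma_i=-1$, then $B_i/u_v-1$ is negligible, and $A_i=-h_e/(4B_i)$ is positive when $\eps_e=-1$. Therefore
\begin{equation}\label{eq:logA}
-\log|A_i|=\begin{cases}\rho_v+\text{tame},&\sigma_i=+1,\\ 2\eta_e-\rho_v+\text{tame},&\sigma_i=-1 .\end{cases}
\end{equation}

\emph{Step 2: travel times.} Let $e$ be a bounded edge with ends $i,i'$ at vertices $v,v'$. Let $n_e$ be the number of points of $P$ on the closed edge, a vertex being counted once for each end. Denote by $\tau_i$ the time from $(y_v,z_i)$ given by Lemma~\ref{lem:times}(b) if $v\notin P$, and by Lemma~\ref{lem:times}(d) if $v\in P$. In the second case $\tau_i$ is negligible.

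Suppose that $n_e\ge1$. Then $k_e$ equals $n_e-1$ plus the number of ends outside $P$ with $\sigma=-1$. If $k_e>0$, then $\eps_e=-1$ by (B1). Hence all terms are defined in
\[
\cT_e=\tau_i+\tau_{i'}+(n_e-1)T(h_e),
\]
where the last term is omitted if $n_e=1$.

Suppose that $n_e=0$. Then one end, say $i$, has $\sigma_i=-1$. Either $\sigma_{i'}=+1$ and $k_e=0$, or $\sigma_{i'}=-1$, $k_e=1$ and $\eps_e=-1$. In both cases $A_{i'}>0$, and we put
\[
\cT_e=\tau_{i'}-\tilde\tau_i,
\]
where $\tilde\tau_i=\rho_v+\text{tame}$ is the time from $(y_v,-z_i)$ to the next maximum.

Whenever $\cT_e>0$, the orbit starting at $(y_v,z_i)$ stays in $y>0$ and arrives at $(y_{v'},-z_{i'})$ at time $\cT_e$. By Lemma~\ref{lem:times} and \eqref{eq:logA},
\begin{equation}\label{eq:T}
\cT_e(X)=(\mathbf AX)_e+R_e(X)
\end{equation}
with a tame $R_e$. On a half-line, the data $(y_v,z_i)$ always define a translate of the soliton.

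\emph{Step 3: matching.} We obtain a positive solution on $\Gamma_\mu$ as soon as \eqref{eq:joint} holds at all joints and $\cT_e=\mu\ell_e$ for all $e$. By Lemma~\ref{lem:matrix}, this system reads
\begin{equation}\label{eq:fixed}
X=\mu X^0-\mathbf A^{-1}R(X).
\end{equation}
For large $\mu$ the right-hand side is a contraction of the cube into itself. The unique fixed point is $X=\mu X^0+O(1)$. It is $C^1$ in $\mu$, with bounded derivative, because $R$ does not depend on $\mu$. This proves \eqref{eq:h}.

By Lemma~\ref{lem:times}, the critical points of $\Psi$ lie within distance $O(1)$ of the scaled peaks, troughs and vertices. At all these points $\log\Psi=-\mu f+O(1)$, and Lemma~\ref{lem:times}(a) extends this estimate to the whole graph. This gives \eqref{eq:profile} and the convergence to $\cC$.

\emph{Step 4: uniqueness.} Let a sequence converge to $\cC$. Define $\eta_e=-\frac12\log|h_e|$ and, at the joints, $\rho_v=-\log u_v$. Then $X=\mu X^0+o(\mu)$ lies in the cube.

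If $v\notin P$ and $i$ is an end at $v$ of level greater than $f(v)$, then $|z_i|=u_v(1+o(1))$. By Remark~\ref{rem:lower}, the slope of $f$ along $i$ is $-\sign z_i$, so that $\sign z_i=\sigma_i$. At a vertex of degree at least three that is not a joint, Lemma~\ref{lem:vertex}(c) now shows that $g_v/|h_{e(v)}|$ is the root of \eqref{eq:xi} near $\xi_0$. If $v\in P$, then $y_v\to1$, since $y_v\to0$ would give $f(v)=\lambda_{e(v)}>0$. The vertex data are therefore those of Step 1.

Consecutive critical points on $e$ are at distance $\mu\lambda_e+o(\mu)$ from each other. Hence the maxima of the orbit on or next to $e$ correspond one-to-one to the $n_e$ peaks, and $\cT_e(X)=\mu\ell_e$. Thus $X$ solves \eqref{eq:fixed} and coincides with the fixed point.
\end{proof}

\section{Computing the Morse index}\label{sec:morse}

\begin{theorem}\label{thm:morse}
For large $\mu$, the solution $\Psi=\Psi_{\cC,\mu}$ is nondegenerate and $n(\Psi)=\ind\cC$.
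\end{theorem}

\begin{proof}
We write $n(\cdot)$ also for the negative index of a quadratic form. The function $\psi=\Psi'$ solves the linearized equation on every edge.

\emph{Step 1: cutting the edges.} Orient each bounded edge and choose an interior point $c_e$ with $\psi(c_e)\ne0$. Cutting at these points splits $\Gamma_\mu$ into stars. Let $\cH$ be the space of functions that are $H^1$ on each star and continuous at its centre. Define
\begin{align*}
Q(\varphi)&=\int\Big((\varphi')^2-\tfrac12W''(\Psi)\varphi^2\Big)-\sum_e\frac{\psi'(c_e)}{\psi(c_e)}\big(\varphi(c_e-)^2-\varphi(c_e+)^2\big),\\
C_e\varphi&=\frac{\varphi(c_e-)-\varphi(c_e+)}{\psi(c_e)} .
\end{align*}
The restriction of $Q$ to $\ker C=H^1_{\Gamma_\mu}$ is the form of the linearized operator. By Lemma~\ref{lem:forms}(b), the form
\[
\mathcal B(\varphi,\beta)=Q(\varphi)+2\sum_e\beta_eC_e\varphi,\qquad(\varphi,\beta)\in\cH\oplus\bbR^E,
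\]
has the same nullity as this operator, and $n(\mathcal B)=n(\Psi)+E$. Let $\cH_0\subset\cH$ consist of the functions that vanish at the joints.

\emph{Step 2: the stars.} We claim that $Q$ is nondegenerate on $\cH_0$ and that
\begin{equation}\label{eq:stars}
n(Q|_{\cH_0})=|P\setminus\cV|+\sum_ek_e+\sum_v\iota_v .
\end{equation}
On each arm of a star, $\psi$ satisfies the natural boundary condition of $Q$ at the cut, or decays if the arm is a half-line. Impose the Dirichlet condition at the centre. By Sturm's theorem, the index of the arm is the number of zeros of $\psi$ in its interior, and there is a kernel only if $z_i=0$.

There is one zero of $\psi$ for each point of $P\setminus\cV$ and one for each trough. The remaining zeros lie within a bounded distance of a vertex. At $v\in P$ there is such a zero on the end $i$ exactly when $z_i>0$. At $v\notin P$ there is one exactly when $v$ is not a joint, $i$ is leading and $z_i<0$. At a joint all $z_i$ are nonzero, so its star needs no further discussion.

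Now release the Dirichlet condition at a vertex $v$ that is not a joint. Suppose first that all $z_i\ne0$. The function $\chi$ equal to $\partial\Psi/z_i$ on the arm $i$, where $\partial$ is the outgoing derivative, is $Q$-orthogonal to the functions vanishing at $v$. Moreover,
\begin{equation}\label{eq:D}
Q(\chi)=-\Psi''(v)\sum_i\frac1{z_i}.
\end{equation}
Here $\Psi''(v)<0$ if $v\in P$, and $\Psi''(v)>0$ otherwise.

If $s_v\ne0$, then \eqref{eq:zlead} gives
\[
g_v^{1/2}\sum_i\frac1{z_i}\to\frac{s_v^2-m_v^2}{s_v}.
\]
So $Q(\chi)\ne0$, and $Q(\chi)<0$ exactly when $\eps_{e(v)}t_v<0$. Each leading end carries a nearby zero exactly when $t_v<0$, and the secondary ends carry $j_v$ such zeros. The total contribution of $v$ is
\[
j_v+m_v\mathbf 1_{\{t_v<0\}}+\mathbf 1_{\{\eps_{e(v)}t_v<0\}}=\iota_v .
\]

If $s_v=0$, then $m_v=1$ and the leading derivative $z$ is much smaller than the others. For $z\ne0$ it determines the sign of the sum in \eqref{eq:D}. Thus either $\Psi''(v)z>0$ and $Q(\chi)<0$, or $\Psi''(v)z<0$, $Q(\chi)>0$ and there is a nearby zero on the leading end. For $z=0$, the Dirichlet problem has a one-dimensional kernel, spanned by $\partial\Psi$ on the leading arm. Its $Q$-product with any $\varphi$ is $-\Psi''(v)\varphi(v)$. Releasing the condition therefore replaces this kernel by a plane of signature $(1,1)$. In each case the star is nondegenerate and $v$ contributes $j_v+1=\iota_v$. This proves \eqref{eq:stars}.

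\emph{Step 3: reduction to a matrix.} A variation $\delta X$ induces variations $\delta h_e$, $\delta y_v$, $\delta z_i$, $\delta K_v$ and $\delta\cT_e$ of the functions of Section~\ref{sec:construct}. Let $\varphi\in\cH$ solve the linearized equation on each arm with initial data $(\delta y_v,\delta z_i)$. It satisfies the Kirchhoff condition at every vertex that is not a joint. On half-lines it is a multiple of $\psi$.

On both parts of a bounded edge we have $2(\psi\varphi'-\psi'\varphi)=\delta h_e$. Integration by parts gives, for any $\zeta\in\cH$,
\begin{equation}\label{eq:parts}
Q(\varphi,\zeta)=\frac12\sum_e\delta h_e\,C_e\zeta-\sum_{\text{joints}}\zeta(v)\,\delta K_v .
\end{equation}
The nonlinear solutions $\Psi_i$ and $\Psi_{i'}$ issuing from the two ends of $e$ satisfy $\Psi_i(t)=\Psi_{i'}(\cT_e-t)$ for all $X$ near the fixed point. Differentiating this identity yields $C_e\varphi=-\delta\cT_e$.

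By \eqref{eq:parts}, the pairs $(\varphi,-\frac12\delta h)$ are $\mathcal B$-orthogonal to $\cH_0\oplus\{0\}$. They form a space of dimension $E+J$, which is thus the whole orthogonal complement. On it, $\mathcal B$ is the symmetric bilinear form
\begin{equation}\label{eq:M}
\mathcal M(\hat\delta X,\delta X)=\frac12\sum_e\hat\delta h_e\,\delta\cT_e-\sum_{\text{joints}}\hat\delta y_v\,\delta K_v .
\end{equation}
By Lemma~\ref{lem:forms}(a), the nullity of $\Psi$ is that of $\mathcal M$, and
\begin{equation}\label{eq:sum}
n(\Psi)+E=n(Q|_{\cH_0})+n(\mathcal M).
\end{equation}

\emph{Step 4: separation of scales.} For a joint $v$, let $h_{(v)}$ be the first integral on one of its leading edges. Introduce coordinates $(a,b)$ by
\[
\delta h_e=|h_e|^{1/2}a_e,\qquad \delta\rho_v=|h_{(v)}|^{-1/2}b_v .
\]
By \eqref{eq:T}, the derivatives of $\cT_e$ with respect to $X$ converge to the entries of $\mathbf A$. By \eqref{eq:joint}, $|h_e/h_{e'}|\to1$ for edges of the same strand.

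The entry of $\mathcal M$ for two edges is
\[
\mathcal M_{ee'}=-\frac{\eps_{e'}}4\Big|\frac{h_e}{h_{e'}}\Big|^{1/2}\frac{\partial\cT_e}{\partial\eta_{e'}} .
\]
Since $\mathcal M$ is symmetric, we may assume $\lambda_e\ge\lambda_{e'}$. The entry then tends to zero for $e\ne e'$, and to $-\eps_e\kappa_e/4$ for $e=e'$.

The mixed entry is
\[
\mathcal M_{ev}=\frac12\Big|\frac{h_e}{h_{(v)}}\Big|^{1/2}\frac{\partial\cT_e}{\partial\rho_v}.
\]
It vanishes unless $e$ is incident to $v$. It tends to $\sigma_i/2$ if $e$ has a leading end $i$ at $v$, and to zero if the end is secondary.

Finally, \eqref{eq:K} gives $\partial K_v/\partial\rho_v=K_v+O(h_{(v)}^2/u_v^3)$, and $K_v=0$ at the solution. Since $\partial y_v/\partial\rho_v=O(u_v)$, we get $\mathcal M_{vv}=O(h_{(v)}/u_v^2)\to0$. The entries for two different joints vanish.

Thus $\mathcal M$ converges to the direct sum, over the strands $S$, of the forms
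\[
-\frac14\sum_{e\in S}\eps_e\kappa_ea_e^2+\sum_{\text{joints }v\text{ of }S}b_v(\sigma_ia_e+\sigma_{i'}a_{e'}),
\]
in the notation of (B2). A strand with $|S|$ edges has $|S|-1$ joints. The corresponding constraints $\sigma_ia_e+\sigma_{i'}a_{e'}=0$ are independent, and their solutions are the multiples of $a=\eps$. At $a=\eps$ the first sum equals $-w_S/4$, which is nonzero by Lemma~\ref{lem:matrix}. By Lemma~\ref{lem:forms}(b), the form is nondegenerate, with index $|S|$ if $w_S>0$ and $|S|-1$ if $w_S<0$.

Hence, for large $\mu$, the form $\mathcal M$ is nondegenerate and $n(\mathcal M)=E-\#\{S:w_S<0\}$. Together with \eqref{eq:stars} and \eqref{eq:sum}, this is \eqref{eq:index}.
\end{proof}

\section{Search for all states of bounded Morse index}\label{sec:search}

\subsection{Compactness lemma}

\begin{lemma}\label{lem:compact}
Every sequence of positive solutions on $\Gamma_\mu$ with $\mu\to\infty$ and $n(\Psi)\le N$ has a subsequence that converges to a balanced configuration.
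\end{lemma}

\begin{proof}
We pass to subsequences without comment. In particular, all signs are taken to be constant.

\emph{Step 1: the first integrals tend to zero.} If $\Psi$ is not constant on $e$ and $\Psi'$ has $k$ zeros there, the Dirichlet problem for the linearized operator on $e$ has at least $k-2$ negative eigenvalues. Hence $k\le N+2$. This rules out $h_e\in(h_*,-\delta]$ for any fixed $\delta>0$, because the period is bounded on that range. If $h_e=h_*$, the linearized operator on $e$ is $-d^2/dt^2-(p-2)$, whose index tends to infinity. If $h_e\ge\delta$, the orbit stays in $y>0$ for a bounded time only.

So $h_e\to0$, the number of intervals of monotonicity is bounded, and Lemma~\ref{lem:vertex} applies. Define
\[
\lambda_e=\lim\Big(-\frac1{2\mu}\log|h_e|\Big)\in[0,\infty].
\]
In Steps 2 and 3 the word ``level'' refers to this number.

\emph{Step 2: the limiting profile.} We first show that $\Psi$ does not tend to zero uniformly on the union of the bounded edges. If it does, it is convex on these edges, and its maximum over them is attained at a vertex $v$. Let $i$ be an end of a bounded edge at $v$. By \eqref{eq:AB}, $|A|$ grows along the edge by a factor that tends to infinity. By Lemma~\ref{lem:vertex}(a), it is $O(u_v)$ at the other end. So $A_i=o(u_v)$ and $z_i=-(1+o(1))u_v$. On half-lines $z_i=\pm u_v$. The Kirchhoff condition now requires that $v$ have even degree and carry a half-line, contrary to (H1).

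By Remark~\ref{rem:lower}, the functions $-\mu^{-1}\log\Psi(\mu x)$ therefore converge locally uniformly to a continuous function $f\ge0$ with finitely many linear pieces, of slope $\pm1$. On a bounded edge $f\le\lambda_e$. At an interior local minimum $f=0$. At an interior local maximum $f=\lambda_e$, and such a point occurs only if $h_e<0$.

Let $P=\{f=0\}$. At a vertex with $f(v)>0$ some $z_i$ is non-negative. Along that end $\Psi$ increases until its next maximum, so $f$ decreases. Thus one can descend at unit speed from any point until $P$ is reached. It follows that $P$ is finite and non-empty, and that $f=\dist(\cdot,P)$. In particular \eqref{eq:lengths} holds, the first term being absent if $k_e=0$. As in Step 4 of Theorem~\ref{thm:construct}, $\sigma_i=\sign z_i$ for every end at $v\notin P$ whose level exceeds $f(v)$.

\emph{Step 3: a dimension count.} Call $v$ a joint if $g_v\ne0$ and $H_v=o(g_v)$. By Lemma~\ref{lem:vertex}(b) and (H1), a joint has even degree and carries neither loops nor half-lines. By the same lemma, the lowest level at a joint is attained by $r_v\ge2$ edges.

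At the other vertices $|g_v|\le CH_v\to0$. Then either $y_v\to1$ and $f(v)=0$, or $y_v\to0$. In the latter case Lemma~\ref{lem:vertex}(a) gives $u_v^2\asymp H_v$, so $f(v)$ is the lowest level at $v$.

Link each joint to its $r_v$ edges of lowest level. By (H1), the resulting incidence graph is a forest. If there are $J$ joints, the bounded edges thus fall into $E-\sum_v(r_v-1)$ classes, and the level is constant on each class. By \eqref{eq:lengths}, every $\ell_e$ is an integer combination of the finite levels of the classes and of the $J$ values of $f$ at the joints. This list has at most
\[
E-\sum_v(r_v-1)+J=E-\sum_v(r_v-2)\le E
\]
entries. By (H2), it has exactly $E$ entries, they are linearly independent over $\mathbb Q$, and each of them really occurs in \eqref{eq:lengths}. We draw three conclusions.
\begin{itemize}
\item At every joint $r_v=2$, so the classes are strands.
\item The levels of the strands are finite, positive and distinct. The value $f(v)$ at a joint is positive and different from all levels, hence below the level of its strand.
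\item The level of each strand is attained by $f$ at one of its troughs or vertices, so it is the maximum of $f$ on the strand.
\end{itemize}

\emph{Step 4: the balance rules.} Put $\eps_e=\sign h_e$, and $\sigma_i=\sign z_i$ on the secondary ends at the vertices of $P$. Rule (B1) was obtained in Step 2, and (B2) follows from Step 3 and Lemma~\ref{lem:vertex}(b). At a vertex of degree at least three that is not a joint, (B3) follows from Step 3 and Lemma~\ref{lem:vertex}(c), which also shows that the secondary $z_i$ are nonzero. At a tip outside $P$ we have $h_e=-g_v<0$, which gives (B3) there.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Parts (1) and (2) are Theorems~\ref{thm:construct} and~\ref{thm:morse}.

A strand of negative weight contains an edge with $\eps_e=-1$ and $\kappa_e>0$. This edge has a trough, or it is leading at a vertex $v\notin P$ with $\iota_v\ge1$. At a vertex of $P$, formula \eqref{eq:iota} gives $\iota_v=1$ for a tip and $\iota_v\ge2$ otherwise. Indeed, if the degree $d$ is at least three, then $j_v=(d-m_v+s_v)/2$ is at least $1$ for $s_v\ge0$ and at least $2$ for $s_v>m_v$. Therefore
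\begin{equation}\label{eq:lower}
\ind\cC\ge|P\setminus\cV|+\sum_{v\in P\cap\cV}\iota_v\ge|P| .
\end{equation}

If $\ind\cC\le N$, then the set $P\cap\cV$, the gluings, the leading edges, the signs and the numbers $k_e\le N+1$ take finitely many values. They determine $X^0=\mathbf A^{-1}(\ell,0)$, and hence $\cC$. So there are finitely many such configurations. For large $\mu$ their states are distinct, because the branches have different limits.

Suppose that along a sequence $\mu\to\infty$ there were other positive states of index at most $N$. By Lemma~\ref{lem:compact} and Theorem~\ref{thm:construct}, a subsequence would lie on a branch $\Phi_{\cC,\mu}$. By Theorem~\ref{thm:morse} we would have $\ind\cC\le N$, a contradiction. \qed

\subsection{Proof of Corollary~\ref{cor:mass}}
Along a branch put
\[
I=\int_{\Gamma_\mu}\Psi^2,\qquad \mathcal S=\int_{\Gamma_\mu}\big((\Psi')^2+\Psi^2-\Psi^p\big),\qquad \gamma=\frac{p+2}{p-2}.
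\]
Then $\mathcal Q=\mu^{\gamma-2}I$ and $\mathcal E+\mu^2\mathcal Q=\mu^\gamma\mathcal S$. Since $\Phi$ is a critical point, the $\mu$-derivative of the last expression is $2\mu\mathcal Q$. This means that $2I=\gamma\mathcal S+\mu\,d\mathcal S/d\mu$. On the other hand, testing \eqref{eq:scaled} with $\Psi$ and integrating the first integral over the graph, we find
\[
2I=\gamma\mathcal S-\mu\sum_e\ell_eh_e .
\]
Hence $d\mathcal S/d\mu=-\sum\ell_eh_e$, and $dI/d\mu$ is exponentially small by \eqref{eq:h}. Also $I\ge c>0$ by \eqref{eq:profile}. For $p<6$ we have $\gamma>2$, so $d\mathcal Q/d\mu>0$ for large $\mu$, and $\mathcal Q\to\infty$. Each branch thus takes every large value of the mass exactly once.

It remains to see that positive states with $\mu\le\mu_N$ have bounded mass. A half-line carries mass $O(\mu^{\gamma-2})$. At a point of global maximum all derivatives of $\Phi$ vanish. A solution that starts at a large height $M$ with zero derivative reaches zero within distance $O(M^{1-p/2})$. So $M$ is bounded, and the mass is bounded as well. \qed

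\subsection{States with one peak}

\begin{proposition}\label{prop:one}
Suppose that $\Gamma$ is not an interval. The balanced configurations with $P=\{x\}$ are the following.
\begin{itemize}
\item[(i)] If $x$ is a tip, or the midpoint of a bounded edge that is not a pendant, there is exactly one configuration. Its index is one.
\item[(ii)] Let $x$ be a vertex of degree $d\ge3$. Let $e$ be the shortest edge at $x$, loops being counted with half their length, and let $m$ be the number of its ends at $x$. There is one configuration for each vector in $\{\pm1\}^{d-m}$ whose sum $s$ satisfies $|s|<m$ if $e$ is a pendant or a loop, and $|s|>m$ otherwise. Its index is $\iota_x\ge2$.
\end{itemize}
\end{proposition}

\begin{proof}
Suppose that $x$ is inside an edge $e$, and let $v$ be a vertex nearest to $x$. Along all other edges at $v$ the function $f$ increases. So $v$ is not a joint, and (B3) gives $e(v)=e$ and $f(v)=\lambda_e$. Hence $e$ is bounded and $x$ is its midpoint.

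Now let $x$ be a vertex or a midpoint. By (H2), at each vertex $v\ne x$ the function $f$ decreases along exactly one edge. This edge has two ends at $v$ only if it is the loop containing $x$. So there can be no joints. The levels are distinct, since they span the lengths over $\mathbb Q$. At $v\ne x$, the edge along which $f$ decreases is leading, its level is $f(v)$, and $s_v=m_v-\deg v$.

Rule (B3) gives this edge the sign $-1$, with $\iota_v=1$, if $v$ is a tip or if $\deg v=3$ and $m_v=2$. Otherwise it gives the sign $+1$, with $\iota_v=0$. Every remaining bounded edge has one trough and the sign $-1$. These prescriptions conflict only if $x$ is the midpoint of a pendant.

If $x$ is a vertex of degree at least three, its leading edge is the edge $e$ of (ii). Its sign is $-1$ exactly when it is a pendant or a loop, so (B3) at $x$ is the stated condition on $s$. Finally, each negative edge accounts for exactly one trough or one vertex $v\neq x$ with $\iota_v=1$. Hence the first inequality in \eqref{eq:lower} is an equality.
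\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:stable}]
By \eqref{eq:lower} and Proposition~\ref{prop:one}, the configurations of index one are the $E$ configurations in (i). Since $\Phi>0$, the operator $L_-=-\Delta+\mu^2-\frac p2\Phi^{p-2}$ is non-negative and its kernel is spanned by $\Phi$. We now use the two standard criteria. If $n(\Phi)=1$, $\Phi$ is nondegenerate and $d\mathcal Q/d\mu>0$, then $\Phi$ is orbitally stable \cite{GSS}. This applies for $p<6$, by the preceding subsection. If $n(\Phi)\ge2$, then $L_+$ has a negative direction orthogonal to $\Phi$, and the linearized evolution has a positive eigenvalue \cite{Gr}.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{The tadpole graph}
Let $\Gamma$ be a loop with one half-line attached at the vertex $v$. The loop is leading, $s_v=\pm1$, and the loop carries $k\ge1$ equally spaced peaks.

If $v\notin P$, then $v$ lies halfway between two neighbouring peaks. For $s_v=-1$ there are no further peaks and the index is $2k-1$. For $s_v=+1$ there is one more peak, on the half-line, and the index is $2k+1$. If $v\in P$, both signs are allowed and both give the index $2k$. So, for large $\mu$, there is exactly one positive state of Morse index one, and there are exactly two of each prescribed higher index.

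\subsection{The dumbbell graph}
Let two loops of lengths $\ell_1,\ell_2$, based at $v_1,v_2$, be connected by an edge of length $\ell_0$. We look for the states with two peaks, one inside the connecting edge and one inside the first loop. At $v_2$ the connecting edge is leading and $s_{v_2}=-2$. So it has the sign $+1$ and no trough.

If it is also leading at $v_1$, then $s_{v_1}=-2$, both peaks are at midpoints, and the first loop has two troughs. Its level $(\ell_0+\ell_1)/4$ must exceed $\ell_0/2$, that is, $\ell_0<\ell_1$.

If the loop is leading at $v_1$, then $s_{v_1}=+1$ and $\iota_{v_1}=2$. Both peaks are at distance $\ell_1/2$ from $v_1$, which requires $\ell_0>\ell_1$.

In either case there is exactly one such state, and \eqref{eq:index} gives the Morse index $3$. The Morse index is therefore not the number of pulses.

\subsection{Compact star graphs}
Consider a star with $d\ge3$ pendants. By Proposition~\ref{prop:one}, if $d$ is even there is no state of bounded index whose only peak is at the centre. If $d$ is odd there are exactly $\binom{d-1}{(d-1)/2}$ such states, each of Morse index $(d+1)/2$.

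For an example with a joint, take $d=4$ and $\ell_2>2\ell_1$. Let $P$ consist of the tip of the first edge and the point of the second edge at distance $\ell_1$ from the centre. The centre is a joint. The first edge is glued to the second, third or fourth edge, according to which of $\ell_2-\ell_1$, $\ell_1+\ell_3$, $\ell_1+\ell_4$ is the smallest. All three strands have negative weight, and the Morse index is $1+4-3=2$.

\subsection{Resonant graphs}\label{sec:sharp}
A loop with two half-lines attached at its vertex violates (H1). For large $\mu$, put on the loop the wave whose minimal period equals the length of the loop, with an arbitrary phase. On the line formed by the two half-lines, put a soliton that takes the same value at the vertex. This gives a continuum of positive states of bounded Morse index.

To see the role of (H2), start with a pendant attached to two half-lines at a vertex $v$. By Corollary~\ref{cor:stable}, the state $\Psi$ peaked at the tip has index one. Glue $d\ge3$ copies of this graph at their tips. The copies of $\Psi$ form a positive state peaked at a vertex of degree $d$. Its linearization is the direct sum of the original one and of $d-1$ copies of the operator with the Dirichlet condition at the tip.

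The latter operator is positive. Indeed, $\Psi'$ vanishes only at the tip, so it is positive on the functions that also vanish at $v$. The derivatives at $v$ are $(2u_v,-u_v,-u_v)$, so \eqref{eq:D} gives $3\Psi''(v)/(2u_v)>0$ for the remaining direction. The glued state is therefore nondegenerate and has Morse index one, although it is not localized on an edge.

\appendix

\section{Proof of Lemma~\ref{lem:times}}\label{app:times}

Put $\alpha=p-2$ and $\beta=\min(\alpha,1)$.

(a) We have $t_2-t_1=\int(h+y^2-y^p)^{-1/2}dy$, and we compare this with $\int dy/y$. Fix a small $y_1>0$. On the range $y\ge y_1$ both integrals are bounded, because the turning point near $y=1$ is simple. On the range $|h|/K\le y^2\le4|h|$ they are bounded for the same reason, after the scaling $y=|h|^{1/2}\tilde y$. In between, the integrands differ by $O(|h|y^{-3}+y^{\alpha-1})$, and this has a bounded integral.

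(b) Write $dy/du=1+r(u)$, so that $|r(u)|+u|r'(u)|\le Cu^\alpha$. Fix a small $A_0>0$. By \eqref{eq:AB},
\[
\tau=\log\frac{A_0}A+\int_A^{A_0}r(a+b)\,\frac{da}a+\tau_0(h),\qquad b=-\frac h{4a}=\frac{AB}a,
\]
where the time $\tau_0(h)$ from the section $A=A_0$ to the maximum is smooth near $h=0$.

Along the path $|b|\le C(a+b)$. This is obvious for $h\le0$. For $h>0$ it holds at the initial point, because $|z|\le Ku$, and the ratio $|b|/(a+b)$ decreases along the path. The integral is bounded by $C\int(a^\alpha+|b|^\alpha)\,da/a\le C$. Further, $A\partial_AR=-r(u)$, and
\[
|h\partial_hR|\le C|h|+\int_A^{A_0}|b\,r'(a+b)|\,\frac{da}a\le C|h|+C\int_A^{A_0}|b|^\beta\frac{da}a\le C|h|+C|B|^\beta\le Cu^\beta .
\]

(c) Apply (b) at the minimum, where $A=B=\frac12|h|^{1/2}$ and $T=2\tau$.

(d) This is the implicit function theorem, since $\Psi''\ne0$ near $(1,0)$. \qed

\section{Two facts on quadratic forms}\label{app:forms}

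The forms in Section~\ref{sec:morse} are compact perturbations of the $H^1$ scalar product. Hence a restriction to a closed subspace is represented by an invertible operator as soon as its kernel is trivial. The following facts are classical; see, for example, \cite{Mad}.

\begin{lemma}\label{lem:forms}
Let $Q$ be a bounded symmetric form on a real Hilbert space $\cH$.
\begin{enumerate}
\item[(a)] If the restriction of $Q$ to a closed subspace $\cH_0$ is represented by an invertible operator, then $\cH$ is the direct sum of $\cH_0$ and its $Q$-orthogonal complement. The indices and the nullities of the two restrictions add up to those of $Q$.
\item[(b)] If $C:\cH\to\bbR^k$ is bounded and onto, then the form $Q(\varphi)+2\beta\cdot C\varphi$ on $\cH\oplus\bbR^k$ has index $n(Q|_{\ker C})+k$ and the same nullity as $Q|_{\ker C}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), the invertible operator gives the $Q$-orthogonal projection onto $\cH_0$. For (b), let $F$ be a complement of $\ker C$. On $F\oplus\bbR^k$ the form is nondegenerate and vanishes on $\bbR^k$, so it has signature $(k,k)$. The orthogonal complement of this space is a graph over $\ker C$, on which the form equals $Q(\varphi)$. Now apply (a).
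\end{proof}

\begin{thebibliography}{99}

\bibitem{AST} R.~Adami, E.~Serra, P.~Tilli, \emph{Multiple positive bound states for the subcritical NLS equation on metric graphs}, Calc. Var. Partial Differential Equations \textbf{58} (2019), Paper No.~5.

\bibitem{ACT} F.~Agostinho, S.~Correia, H.~Tavares, \emph{Classification and stability of positive solutions to the NLS equation on the $\mathcal T$-metric graph}, Nonlinearity \textbf{37} (2024); arXiv:2306.13521.

\bibitem{BK} G.~Berkolaiko, P.~Kuchment, \emph{Introduction to Quantum Graphs}, Amer. Math. Soc., 2013.

\bibitem{BMP} G.~Berkolaiko, J.~L.~Marzuola, D.~E.~Pelinovsky, \emph{Edge-localized states on quantum graphs in the limit of large mass}, Ann. Inst. H. Poincar\'e C \textbf{38} (2021), 1295--1335; arXiv:1910.03449.

\bibitem{CDGJT} P.~Carrillo, C.~De~Coster, D.~Galant, L.~Jeanjean, C.~Troestler, \emph{Blow-up analysis and a priori bounds for NLS equations on metric graphs}, arXiv:2605.02879.

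\bibitem{CDPS} H.~Chen, S.~Dovetta, A.~Pistoia, E.~Serra, \emph{Existence and multiplicity of peaked bound states for nonlinear Schr\"odinger equations on metric graphs}, arXiv:2310.11315.

\bibitem{DM} C.~De~Coster, M.~Mart\'inez-Teruel, \emph{On the number of positive solutions of the nonlinear Schr\"odinger equation on compact star graphs}, arXiv:2611.32408.

\bibitem{DGMP} S.~Dovetta, M.~Ghimenti, A.~M.~Micheletti, A.~Pistoia, \emph{Peaked and low action solutions of NLS equations on graphs with terminal edges}, SIAM J. Math. Anal. \textbf{52} (2020); arXiv:1907.05763.

\bibitem{GW} S.~Gnutzmann, D.~Waltner, \emph{Stationary waves on nonlinear quantum graphs: general framework and canonical perturbation theory}, Phys. Rev. E \textbf{93} (2016), 032204.

\bibitem{Gr} M.~Grillakis, \emph{Linearized instability for nonlinear Schr\"odinger and Klein--Gordon equations}, Comm. Pure Appl. Math. \textbf{41} (1988), 747--774.

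\bibitem{GSS} M.~Grillakis, J.~Shatah, W.~Strauss, \emph{Stability theory of solitary waves in the presence of symmetry, I}, J. Funct. Anal. \textbf{74} (1987), 160--197.

\bibitem{KNP} A.~Kairzhan, D.~Noja, D.~E.~Pelinovsky, \emph{Standing waves on quantum graphs}, J. Phys. A \textbf{55} (2022), 243001.

\bibitem{KP} A.~Kairzhan, D.~E.~Pelinovsky, \emph{Multi-pulse edge-localized states on quantum graphs}, Anal. Math. Phys. \textbf{11} (2021); arXiv:2105.11938.

\bibitem{KS} K.~Kurata, M.~Shibata, \emph{Least energy solutions to semi-linear elliptic problems on metric graphs}, J. Math. Anal. Appl. \textbf{491} (2020), 124297.

\bibitem{Mad} J.~H.~Maddocks, \emph{Restricted quadratic forms and their application to bifurcation and stability in constrained variational principles}, SIAM J. Math. Anal. \textbf{16} (1985), 47--68.

\bibitem{NW} W.-M.~Ni, J.~Wei, \emph{On the location and profile of spike-layer solutions to singularly perturbed semilinear Dirichlet problems}, Comm. Pure Appl. Math. \textbf{48} (1995), 731--768.

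\bibitem{NPS} D.~Noja, D.~Pelinovsky, G.~Shaikhova, \emph{Bifurcations and stability of standing waves in the nonlinear Schr\"odinger equation on the tadpole graph}, Nonlinearity \textbf{28} (2015), 2343--2378.

\bibitem{Viro} O.~Viro, \emph{Dequantization of real algebraic geometry on logarithmic paper}, European Congress of Mathematics (Barcelona, 2000), Vol.~I, Birkh\"auser, 2001, 135--146.

\end{thebibliography}

\end{document}
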